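# Signs and sizes of all terms of the semiclassical expansion for 1-dim $x^N$ potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $V(x)=x^N$ ($N\ge4$ even) we prove that every term of the WKB quantization condition is a cosine times a moment of one nonnegative function. This gives the sign of each term, shows exactly which terms vanish, and determines each term up to a factor between $1/2$ and $2$ that tends to $1$ uniformly in $N$. We also obtain an explicit error bound for every eigenvalue and every order of truncation.

---

This paper concerns the WKB series of the potential $V(x)=x^N$, with $N\ge4$ even. Robnik and Romanovski [1] expressed its terms through numbers generated by a recurrence. Their formula evaluates any given term, but it is an alternating sum and shows neither the sign nor the size of the result. The lack of a simple law for these terms was noted in [2,3] (see [4, Sec. 4]). Here we prove such a law for all orders and all even $N$, and use it to bound the error of the WKB approximation.

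Let $E_0<E_1<\dots$ be the eigenvalues of
$$-\hbar^2\psi''+x^N\psi=E\psi \tag{1}$$
on the real line. The substitution $\psi=\exp(\hbar^{-1}\sum_k\hbar^k\sigma_k)$ leads to
$$\sigma_0'^2=x^N-E,\qquad \sum_{j=0}^k\sigma_j'\sigma_{k-j}'+\sigma_{k-1}''=0 . \tag{2}$$
Throughout we write
$$M=\frac N2,\qquad \delta=\frac\pi N,\qquad \alpha=\frac12+\frac1N,\qquad z_n=\frac{E_n^\alpha}{\hbar}.$$
The numbers $z_n$ do not depend on $\hbar$, so we set $\hbar=1$. The quantization condition of Dunham [5], justified in [6], is the asymptotic relation
$$\sum_{k\ge0}a_kz_n^{1-2k}\sim\pi\Big(n+\frac12\Big)\quad(n\to\infty),\qquad a_k=\frac1{2i}\oint\sigma_{2k}'\,dx\,\Big|_{E=1}, \tag{3}$$
where the contour encloses the two real turning points. The leading coefficient is
$$a_0=S=\int_{-1}^1\sqrt{1-x^N}\,dx=\frac{\sqrt\pi\,\Gamma(1+\frac1N)}{\Gamma(\frac32+\frac1N)},$$
and we put $m=2S\sin\delta$.

For the branch $\sigma_0'=(x^N-E)^{1/2}$ and $k\ge1$, the result of [1] reads
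$$\sigma_k'=-\frac{x^{N-k}}{(x^N-E)^{(3k-1)/2}}\sum_{j=0}^{k-1}A_{k-1-j,j}E^{k-1-j}x^{jN}. \tag{4}$$
Here $A_{0,0}=N/4$, coefficients with a negative index are zero, and
$$A_{i,j}=\frac12\sum_{i'=0}^{i}\sum_{j'=0}^{j-1}A_{i',j'}A_{i-i',j-1-j'}+\frac{(N+2)j+(3N+2)i-N}4A_{i,j-1}+\frac{(N-1)j+N-i}2A_{i-1,j}.$$
For $k\ge1$ and $\nu=(2k-1)/N$ define
$$c_k=2(-1)^{k-1}\int_0^\infty\sigma_{2k}'\,dx\,\Big|_{E=-1}=\frac2N\sum_{j=0}^{2k-1}(-1)^{k-1+j}A_{2k-1-j,j}\,B\big(j+1-\nu,\ 3k-\tfrac32-j+\nu\big). \tag{5}$$
Terms with $j+1<\nu$ are absent, because $\sigma_{2k}'$ is regular at $x=0$. In particular,
$$c_1=\frac{(N-1)\Gamma(1-\frac1N)\Gamma(\frac12+\frac1N)}{12\sqrt\pi},\qquad c_2=\frac{(N-1)(N-3)(2N+3)\Gamma(1-\frac3N)\Gamma(\frac32+\frac3N)}{1440\sqrt\pi}. \tag{6}$$

We shall prove the following three statements for every even $N\ge4$.

*First, there is a continuous function $u\ge0$, not identically zero, such that for all $k\ge1$*
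$$a_k=-c_k\cos\frac{(2k-1)\pi}N,\qquad c_k=\frac1\pi\int_0^\infty t^{2k-2}u(t)\,dt>0 . \tag{7}$$
*Thus the sign of $a_k$ is opposite to that of the cosine, and $a_k=0$ if and only if $N/2$ divides $2k-1$.*

*Second, for all $k\ge1$*
$$c_k=\frac2\pi\,\frac{(2k-2)!}{m^{2k-1}}\,\rho_k,\qquad \max\Big(\frac12,\ 1-\frac3{2k}\Big)<\rho_k<1+2^{1-k}. \tag{8}$$

*Third, for all $n\ge0$ and $K\ge1$*
$$\Big|\sum_{k=0}^{K-1}a_kz_n^{1-2k}-\pi\Big(n+\frac12\Big)\Big|\le\frac{c_Kz_n^{1-2K}}{\sin2\delta}+\sum_{j=1}^{M-1}e^{-Sz_n\sin2j\delta}. \tag{9}$$

The cosine in (7) is already contained in the Gamma factors of [1,2]. The limit $\rho_k\to1$ at fixed $N$ is the large-order law of exact WKB analysis. It was found for $N=4$ by Balian, Parisi and Voros [3], together with the exponentially small correction to (3), and was developed in [7]. See [8,9] for numerical studies and [10] for the general theory of resurgence of WKB solutions. To our knowledge, the positivity in (7) and the inequalities (8) and (9) are new. They hold at every order, and the constants in (8) do not depend on $N$.

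The proof starts from Sibuya's solution $y(x,\lambda)$ of $y''=(x^N+\lambda)y$. We use the following facts from [11, Theorems 6.1, 19.1, 20.1], which are restated in [12, Theorem 2.2]. The function $y$ is entire in $x$ and $\lambda$. As $x\to\infty$ in closed subsectors of $|\arg x|<3\pi/(N+2)$,
$$y\sim x^{-N/4}e^{-x^{M+1}/(M+1)},\qquad y'\sim-x^My .$$
The entire functions $y(0,\lambda)$ and $y'(0,\lambda)$ have order $\alpha<1$. As $\lambda\to\infty$, uniformly in $|\arg\lambda|\le\pi-\varepsilon$,
$$\lambda^{1/4}y(0,\lambda)\sim-\lambda^{-1/4}y'(0,\lambda)\sim e^{\kappa\lambda^\alpha/2},\qquad \kappa=2\int_0^\infty\big(\sqrt{1+x^N}-x^M\big)dx=\frac S{\cos\delta}. \tag{10}$$

Put $\lambda=e^{\theta/\alpha}$ and
$$p(\theta)=e^{\theta/4\alpha}\,y(0,\lambda),\qquad r(\theta)=-e^{-\theta/4\alpha}\,y'(0,\lambda).$$
These functions are entire and are real for real $\theta$. The shift $\theta\to\theta+2\pi i\alpha$ multiplies them by $i$ and $-i$ respectively. Note that $\pi\alpha=(M+1)\delta$.

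Let $\omega=e^{2\pi i/(N+2)}$. Evaluating the Wronskian of the solutions $y(x,\lambda)$ and $\omega^{1/2}y(\omega^{-1}x,\omega^2\lambda)$ at $x=0$ and at $x=+\infty$ gives the well-known relation [7,11]
$$p(\theta+i\delta)\,r(\theta-i\delta)-r(\theta+i\delta)\,p(\theta-i\delta)=2i . \tag{11}$$
Integration by parts gives
$$-y'(0,\lambda)\overline{y(0,\lambda)}=\int_0^\infty\big(|y'|^2+x^N|y|^2\big)dx+\lambda\int_0^\infty|y|^2dx .$$
For $|\arg\lambda|<\pi$ the right side is nonzero and its argument lies between $0$ and $\arg\lambda$. Hence
$$p(\theta)\ne0,\qquad \operatorname{Re}\frac{r(\theta)}{p(\theta)}>0\qquad\text{for }|\operatorname{Im}\theta|<\pi\alpha. \tag{12}$$

For $a=0,1,\dots,N$ let $\varphi_a=(M-a)\delta$ and
$$T_a(\theta)=\tfrac12\big[r(\theta+i\varphi_a)\,p(\theta-i\varphi_a)+p(\theta+i\varphi_a)\,r(\theta-i\varphi_a)\big]. \tag{13}$$
These are the fused Stokes multipliers of Dorey and Tateo [13]. Clearly $T_a=T_{N-a}$, and $T_M=pr$ is the spectral determinant of (1). Replacing $\theta$ by $\theta+i\pi\alpha$ in (11) gives $T_0=T_N=1$. Each $T_a$ is an entire function of $\lambda$, with the positive value $-y(0,0)y'(0,0)\cos(\varphi_a/2\alpha)$ at $\lambda=0$.

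Write $d_a=\min(a,N-a)$ and
$$\Delta_j(\theta)=p(\theta+ij\delta)\,r(\theta-ij\delta)-r(\theta+ij\delta)\,p(\theta-ij\delta).$$
The expression (13) is a symmetric bilinear form of determinant $-1/4$, evaluated on two values of the vector $(p,r)$. The product rule for $2\times2$ determinants therefore gives, for integers $|j|\le d_a$,
$$T_a(\theta+ij\delta)\,T_a(\theta-ij\delta)-T_{a-j}(\theta)\,T_{a+j}(\theta)=-\tfrac14\Delta_j(\theta+i\varphi_a)\,\Delta_j(\theta-i\varphi_a).$$
For $j=1$ the right side equals $1$ by (11), and we recover the $T$-system of [13]:
$$T_a(\theta+i\delta)\,T_a(\theta-i\delta)=1+Y_a(\theta),\qquad Y_a=T_{a-1}T_{a+1}. \tag{14}$$
For real $\theta$ and any $j$ the right side equals $\frac14|\Delta_j(\theta+i\varphi_a)|^2$. This yields the inequality on which the proof rests:
$$|T_a(\theta+ij\delta)|^2\ge T_{a-j}(\theta)\,T_{a+j}(\theta),\qquad \theta\in\mathbb R,\quad |j|\le d_a. \tag{15}$$

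Next we bound $T_a$ from below on the real axis. Since
$$T_a(\theta)=\tfrac12\,p(\theta+i\varphi_a)\,p(\theta-i\varphi_a)\Big[\frac rp(\theta+i\varphi_a)+\frac rp(\theta-i\varphi_a)\Big],$$
(12) shows that $T_a$ has no zeros in the strip $|\operatorname{Im}\theta|<(d_a+1)\delta$. In particular it is positive on the real axis. Define in this strip
$$f_a(\theta)=\log T_a(\theta)-\kappa\sin(a\delta)\,e^\theta,$$
with the branch that is real for real $\theta$. Then $f_0=f_N=0$. By (10), in every closed substrip $f_a$ is bounded and tends to $0$ as $\operatorname{Re}\theta\to+\infty$. For $1\le a\le N-1$ the function
$$L_a(\theta)=f_a(\theta+i\delta)+f_a(\theta-i\delta)-f_{a-1}(\theta)-f_{a+1}(\theta) \tag{16}$$
is analytic for $|\operatorname{Im}\theta|<d_a\delta$. By (14) it satisfies $e^{L_a}=1+1/Y_a$, so it is positive for real $\theta$.

Let $\mu_a$ be the infimum of $f_a$ on the real axis. The function $\operatorname{Re}f_a$ is bounded and harmonic in $|\operatorname{Im}\theta|\le\delta$. By (16) its boundary values are at least $(\mu_{a-1}+\mu_{a+1})/2$, so the minimum principle gives $2\mu_a\ge\mu_{a-1}+\mu_{a+1}$. A concave sequence with $\mu_0=\mu_N=0$ is nonnegative. Therefore, for real $\theta$,
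$$f_a(\theta)\ge0,\qquad Y_a(\theta)\ge\exp\big(2S\sin(a\delta)\,e^\theta\big). \tag{17}$$

For $t=e^\theta>0$ and $b=0,1,2$ put
$$u_b(t)=2\log\big|T_M(\theta+i(M-b)\delta)\big|-2\log T_b(\theta).$$
Inequality (15) with $a=M$ shows that $u_b\ge0$. We claim that for $b=0,1$
$$u_b(t)=\sum_{l,l'\in I_b}\operatorname{Re}L_{(l+l')/2}\Big(\theta+\frac{i(l'-l)\delta}2\Big)\le\Big(\sum_{l\in I_b}e^{-St\sin l\delta}\Big)^2, \tag{18}$$
where $I_b=\{b+1,b+3,\dots,N-b-1\}$.

To see this, let $\tau(l,l')=\log|T_a(\theta+ij\delta)|$ with $a=(l+l')/2$ and $j=(l'-l)/2$. By (14), the summand in the first sum equals
$$\tau(l-1,l'+1)+\tau(l+1,l'-1)-\tau(l-1,l'-1)-\tau(l+1,l'+1).$$
The double sum telescopes to
$$\tau(b,N-b)+\tau(N-b,b)-\tau(b,b)-\tau(N-b,N-b)=u_b(t).$$
Moreover, (15) applied to $T_{a-1}$ and $T_{a+1}$ gives $|Y_a(\theta+ij\delta)|^2\ge Y_l(\theta)Y_{l'}(\theta)$. Since $\operatorname{Re}L_a\le1/|Y_a|$, the inequality in (18) follows from (17).

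We can now prove the moment formula in (7), with $u=u_0$. The function $F(\zeta)=f_M(\log\zeta)$ is analytic and bounded in the right half-plane, continuous up to the boundary, and real for $\zeta>0$. Its boundary values satisfy $2\operatorname{Re}F(\pm it)=u(t)$. Poisson's formula gives
$$F(\zeta)=\frac1\pi\int_0^\infty\frac{\zeta\,u(t)}{\zeta^2+t^2}\,dt,\qquad \operatorname{Re}\zeta>0. \tag{19}$$
This is analogous to the dispersion relation behind the KdV trace formulae [14]. By (18), $u$ decays exponentially, so the moments $\tilde c_k=\pi^{-1}\int_0^\infty t^{2k-2}u\,dt$ are finite. Expanding the kernel in a finite geometric series, we get
$$F(\zeta)=\sum_{k=1}^{K-1}(-1)^{k-1}\tilde c_k\zeta^{1-2k}+\frac{(-1)^{K-1}\zeta^{1-2K}}\pi\int_0^\infty\frac{t^{2K-2}u(t)}{1+t^2/\zeta^2}\,dt . \tag{20}$$

On the other hand, for $\lambda>0$ there are no turning points on the half-line $x\ge0$. As $\lambda\to+\infty$ the standard WKB expansion [6,7] holds there to all orders:
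$$y\sim w^{-1/2}\exp\Big(-\frac{x^{M+1}}{M+1}+\int_x^\infty(w-x^M)\,dx\Big),\qquad w=\sum_{k\ge0}\sigma_{2k}'\Big|_{E=-\lambda}.$$
Since $w$ is even in $x$, it follows that $\log T_M\sim2\int_0^\infty(w-x^M)\,dx$. By scaling and (5), this says that $F(\zeta)\sim\sum_k(-1)^{k-1}c_k\zeta^{1-2k}$ as $\zeta=\lambda^\alpha\to+\infty$. Hence $\tilde c_k=c_k$. Since $c_1>0$, the function $u$ is not identically zero, and all $c_k$ are positive.

We turn to the eigenvalues, using the exact quantization condition of Voros [15], which we derive in the form needed. Let $\theta$ be real, $z=e^\theta=E^\alpha$, and let $p_*$, $r_*$ be the values of $p$, $r$ at $\theta+i(\pi/2-\delta)$. The identity $T_0(\theta-i\delta)=1$ reads
$$-E^{-1/4}y'(0,-E)\,e^{i\pi/4}p_*+E^{1/4}y(0,-E)\,e^{-i\pi/4}r_*=2 .$$
By (12), the numbers $e^{i\pi/4}p_*$ and $e^{-i\pi/4}r_*$ cannot both be real. Hence $y'(0,-E)=0$ exactly when $e^{-i\pi/4}r_*$ is real, and $y(0,-E)=0$ exactly when $e^{i\pi/4}p_*$ is real. These two cases give the even and the odd eigenvalues.

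Put $\chi=\pi(N-2)/(N+2)\in(0,\pi)$. By Hadamard's factorization, the arguments continued from the real $\theta$-axis are
$$\arg r_*=-\frac\chi4+\sum_{j\ge0}\arg\Big(1+\frac{Ee^{i\chi}}{E_{2j}}\Big),\qquad \arg p_*=\frac\chi4+\sum_{j\ge0}\arg\Big(1+\frac{Ee^{i\chi}}{E_{2j+1}}\Big).$$
Both increase strictly with $E$, starting from values in $(-\pi/4,\pi/4)$. Consequently $2\arg r_*=\pi(n+\frac12)$ at $E=E_n$ for even $n$, and $2\arg p_*=\pi(n+\frac12)$ at $E=E_n$ for odd $n$. Introduce
$$\Psi(z)=\arg r_*+\arg p_*=Sz+\operatorname{Im}F\big(ze^{i(\pi/2-\delta)}\big),\qquad \eta(z)=\arg r_*-\arg p_* .$$
Then
$$\Psi(z_n)=\pi\Big(n+\frac12\Big)-(-1)^n\eta(z_n). \tag{21}$$

By (12), $|\eta|<\pi/2$. By (13), $T_1(\theta)=|p_*r_*|\cos\eta$, that is, $-2\log\cos\eta=u_1(z)$. Since $\eta^2\le-2\log\cos\eta$, (18) gives
$$|\eta(z)|\le\sum_{j=1}^{M-1}e^{-Sz\sin2j\delta}. \tag{22}$$
On the ray $\arg\zeta=\pi/2-\delta$ we have $|1+t^2/\zeta^2|\ge\sin2\delta$. Taking the imaginary part of (20) and using $u\ge0$, we find
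$$\Big|\Psi(z)-Sz+\sum_{k=1}^{K-1}c_k\cos\big((2k-1)\delta\big)\,z^{1-2k}\Big|\le\frac{c_Kz^{1-2K}}{\sin2\delta}. \tag{23}$$
Relations (21)–(23) give an expansion of the form (3) along the sequence $z_n\to\infty$. The coefficients of such an expansion are unique, so $a_k=-c_k\cos((2k-1)\delta)$. This completes the proof of (7) and (9).

It remains to prove (8). For $k=1,2$, formulae (6) give
$$\rho_1=\frac{\pi^2}6\,\frac{N-1}{N+2},\qquad \rho_2=\frac{\pi^4}{90}\Big(\frac S2\,\frac{\sin\delta}\delta\Big)^3\,\Gamma\Big(2-\frac3N\Big)\,\frac{\Gamma(\frac32+\frac3N)}{\Gamma(\frac32)}\,\Big(1+\frac1{2N}-\frac3{2N^2}\Big).$$
For $N=4$ we have $\rho_2=0.630\ldots$ For $N\ge6$ we have $N/(N+1)\le S/2\le1$, so the four factors after $\pi^4/90$ lie in $[0.548,1]$, $[0.88,1]$, $[1,2/\sqrt\pi]$ and $[1,25/24]$ respectively. Thus for all $N$
$$\tfrac12<\rho_1<1.645,\qquad \tfrac12<\rho_2<1.28, \tag{24}$$
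and (8) holds for $k\le2$.

Now let $k\ge3$ and $s=2k-1$. The sum (18) for $u=u_0$ runs over $1\le a\le N-1$ and $j=1-d_a,\,3-d_a,\dots,d_a-1$. In the strip $|\operatorname{Im}\theta|\le(d_a-1)\delta$ the function $L_a$ is bounded, and it decays like $1/Y_a$, that is, doubly exponentially, as $\operatorname{Re}\theta\to+\infty$. We may therefore shift the contour:
$$\int_{\mathbb R}e^{s\theta}L_a(\theta+ij\delta)\,d\theta=e^{-isj\delta}\int_{\mathbb R}e^{s\theta}L_a(\theta)\,d\theta .$$
Sum over $j$, use $L_a=L_{N-a}$, and put $\xi=me^\theta$. This gives
$$\rho_k=\ell_1+\sum_{a=2}^M\epsilon_a\,\frac{\sin as\delta}{\sin s\delta}\,\ell_a,\qquad \ell_a=\frac1{\Gamma(s)}\int_0^\infty\xi^{s-1}L_a\,d\xi, \tag{25}$$
where $\epsilon_a=1$ for $a<M$ and $\epsilon_M=\frac12$. Representations of this kind are familiar from the thermodynamic Bethe ansatz [13,16]. We need to estimate this one uniformly in $N$.

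By (17), $0<\ell_a<v_a^{-s}$, where $v_a=\sin a\delta/\sin\delta$. Consider
$$R=\sum_{a=2}^M\epsilon_a\,a\,v_a^{-5}.$$
For $N=4$ and $N=6$ direct evaluation gives $R<0.18$. For $N\ge8$ we use that $v_a$ increases with $N$, so that
$$v_2\ge2\cos\frac\pi8,\qquad v_3\ge1+\sqrt2,\qquad v_4\ge\frac1{\sin(\pi/8)},$$
together with $v_a\ge2a/\pi$ for $5\le a\le M$. These bounds give
$$R<0.093+0.037+0.033+0.035<\tfrac15 .$$
Since $v_a^2\ge2$ for $2\le a\le M$ and $|\sin as\delta/\sin s\delta|\le a$, we conclude that
$$|\rho_k-\ell_1|<\tfrac15\,2^{3-k}. \tag{26}$$
As $\ell_1<1$, the upper bound in (8) follows.

For the lower bound, let $\langle\cdot\rangle$ denote the mean with respect to the probability density $\xi^{s-1}e^{-\xi}/\Gamma(s)$. Since $Y_1=T_2=e^{\xi+f_2}$ and $f_2\ge0$, we have $L_1\ge e^{-\xi-f_2}-\frac12e^{-2\xi}$. Jensen's inequality gives
$$\ell_1\ge e^{-\langle f_2\rangle}-4^{-k}. \tag{27}$$
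The inequality $u_2\ge0$ means that $f_2(\theta)\le\operatorname{Re}F(ze^{i(\pi/2-2\delta)})$, with $z=e^\theta$. Put $H=z^4-2z^2t^2\cos4\delta+t^4$. For $\zeta=ze^{i(\pi/2-2\delta)}$,
$$\operatorname{Re}\frac\zeta{\zeta^2+t^2}=\sin2\delta\,\frac{z(z^2+t^2)}H\le\sin2\delta\Big(\frac1z+\frac{3zt^2}H\Big).$$
Hence, by (19),
$$f_2\le\frac{c_1\sin2\delta}z+g,\qquad g=\frac{3\sin2\delta}\pi\int_0^\infty\frac{zt^2u(t)}H\,dt .$$

The mean of the first term is
$$\frac1{s-1}\cdot\frac\pi3\,\frac{N-1}{N+2}\,\sin2\delta<\frac{0.58}{s-1}.$$
Here the cases $N=4,6$ are checked directly, and for $N\ge8$ one uses $\sin2\delta<2\pi/N$.

For the second term we use $\int_0^\infty z^2H^{-1}dz=\pi/(4t\sin2\delta)$, the Cauchy–Schwarz inequality and (24):
$$\int_0^\infty\xi\,g\,d\xi=\frac{3m^2}4\int_0^\infty t\,u\,dt\le\frac{3\pi m^2}4\sqrt{c_1c_2}=\frac32\sqrt{2\rho_1\rho_2}<3.1 .$$
By Stirling's inequality,
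$$\max_{\xi>0}\frac{\xi^{s-2}e^{-\xi}}{\Gamma(s)}\le\frac1{(s-1)\sqrt{2\pi(s-2)}},$$
so $\langle g\rangle<0.72/(s-1)$ for $s\ge5$. Altogether $\langle f_2\rangle<0.65/(k-1)$, and (26), (27) yield
$$\rho_k>e^{-0.65/(k-1)}-4^{-k}-\tfrac15\,2^{3-k}.$$
For $k=3$ the right side exceeds $0.506$. For $k\ge4$ it exceeds $1-3/(2k)$, because $e^{-x}\ge1-x$ and
$$k\Big[\frac{0.65}{k-1}+4^{-k}+\frac{2^{3-k}}5\Big]$$
decreases with $k$ and is less than $1.3$ at $k=4$. This proves (8).

We add two consequences. The first is that the last term of (9) is sharp. Fix $N\ge6$ and let $z\to\infty$. In the sum (18) for $u_1$ we have $L_a\sim1/Y_a$, and the four terms with $l,l'\in\{2,N-2\}$ dominate. Since $\eta^2\sim u_1$, we obtain
$$|\eta(z)|=\big(2|\cos(Sz\cos2\delta)|+o(1)\big)\,e^{-Sz\sin2\delta}.$$
For $N=4$ the sum has one term and $|\eta(z)|\sim e^{-Sz}$, in agreement with [3].

Choose $K=K(n)$ with $|2K-mz_n|\le2$. By (8), the first term on the right of (9) is then $O(e^{-mz_n})$. This is negligible, because $m>S\sin2\delta$. Also $Sz_n=\pi(n+\frac12)+o(1)$, and $\cos2\delta$ is irrational for $N\ge8$. By (21) and (23), the ratio of the left side of (9) to the right side therefore has upper limit $1$ as $n\to\infty$ for every even $N\ne6$. For $N=6$ the ratio tends to $1/\sqrt2$.

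The second consequence is that the divergent series can be summed from the numbers $A_{i,j}$ alone. By (19), $\zeta F(\zeta)$ is a Stieltjes function of $\zeta^{-2}$ with moments $c_1,c_2,\dots$. By (8), Carleman's condition $\sum_kc_k^{-1/2k}=\infty$ holds. For a Stieltjes series satisfying this condition, the $[j-1/j]$ Padé approximants converge to the function throughout the plane cut along the negative axis [17, Ch. 5]. The approximants built from (5) thus converge to $\zeta F(\zeta)$ for $\operatorname{Re}\zeta>0$. They give the spectral determinant, and they give $\Psi(z)$ for every $z>0$. The error of the summed quantization condition $\Psi(z_n)\approx\pi(n+\frac12)$ is bounded by (22).

In summary, for every even $N\ge4$ and every $k\ge1$ the WKB coefficient is
$$a_k=-\frac2\pi\,\cos\frac{(2k-1)\pi}N\;\frac{(2k-2)!}{\big(2S\sin\frac\pi N\big)^{2k-1}}\;\rho_k .$$
We have no closed form for the factor $\rho_k$ at general $k$, but it lies between $1/2$ and $2$ and differs from $1$ by less than $3/(2k)$, whatever the value of $N$. The signs, the vanishing terms and the size of the series are therefore known at all orders without running the recurrence, and (9) controls the resulting approximation for every eigenvalue.

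## References

1. M. Robnik and V. Romanovski, *On the semiclassical expansion for 1-dim $x^N$ potentials*, arXiv:nlin/0003052.
2. C. M. Bender, K. Olaussen and P. S. Wang, Phys. Rev. D **16** (1977), 1740.
3. R. Balian, G. Parisi and A. Voros, Phys. Rev. Lett. **41** (1978), 1141; and in *Feynman Path Integrals*, Lect. Notes Phys. **106** (1979), 337.
4. M. Robnik and V. G. Romanovski, *Some properties of WKB series*, arXiv:nlin/0003069.
5. J. L. Dunham, Phys. Rev. **41** (1932), 713.
6. M. V. Fedoryuk, *Asymptotic Methods for Linear Ordinary Differential Equations* (Nauka, Moscow, 1983).
7. A. Voros, Ann. Inst. H. Poincaré A **39** (1983), 211.
8. A. Noreen and K. Olaussen, *Quantum loop expansion to high orders, extended Borel summation, and comparison with exact results*, arXiv:1209.6242.
9. P. Okun and K. Burke, *Asymptotics of eigenvalue sums when some turning points are complex*, arXiv:2204.04524.
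10. N. Nikolaev, *Geometry and resurgence of WKB solutions of Schrödinger equations*, arXiv:2410.17224.
11. Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975).
12. K. C. Shin, *Half-line non-self-adjoint Schrödinger operators with polynomial potentials: asymptotics of eigenvalues*, arXiv:math/0502522.
13. P. Dorey and R. Tateo, arXiv:hep-th/9812211 and arXiv:hep-th/9906219.
14. V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5** (1971), 280.
15. A. Voros, J. Phys. A **27** (1994), 4653.
16. K. Ito, M. Mariño and H. Shu, JHEP **01** (2019), 228; arXiv:1811.04812.
17. G. A. Baker and P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge University Press, 1996).
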